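# Negligible Feedback Makes the Capacity of Every Finite-State Channel Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-state channels whose initial state is unknown. The feedback may be absent, quantized or noisy, and a jammer who watches the state may act on the channel. Nothing is assumed about indecomposability or intersymbol interference. We prove that if the decoder may also return acknowledgments at vanishing rate, the capacity equals the smallest upper information rate of a set of states in which the channel can be confined. This capacity obeys an exponential strong converse and can be computed to any accuracy. Without a jammer, any unbounded number of acknowledgment bits suffices, whereas with a bounded number no algorithm can approximate the capacity. With a jammer, order $\sqrt n$ bits can be necessary. The main step shows that the upper bound of Gallager and of Permuter, Weissman and Goldsmith is always attained from some initial state.

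**Index Terms.** Finite-state channel, feedback capacity, directed information, code-tree, arbitrarily varying channel, computability.

## I. Introduction

A memoryless channel has a single capacity, and Shannon [1] proved that feedback leaves it unchanged. A finite-state channel (FSC) has two natural candidates. Gallager [2] introduced them for channels without feedback. Permuter, Weissman and Goldsmith [3] extended them to feedback $z_i=f(y_i)$, using Massey's directed information [4]:

$$
\underline C=\lim_{n\to\infty}\frac1n\max_{Q(x^n\|z^{n-1})}\min_{s_0}I(X^n\to Y^n|s_0),\qquad
\overline C=\lim_{n\to\infty}\frac1n\max_{Q(x^n\|z^{n-1})}\max_{s_0}I(X^n\to Y^n|s_0). \tag{1}
$$

They proved that $\underline C$ is achievable, and that the two limits agree for indecomposable channels without intersymbol interference (ISI). They left open the extension to other channels.

A natural guess is that the limits agree whenever every state can be reached from every other. A two-state example refutes this. The states are *good* and *bad*, and the inputs are $0,1,2$ and a restart symbol $r$. Inputs $0,1,2$ leave the state unchanged, and $r$ redraws it by a fair coin. In the good state the inputs $0,1,2$ are delivered without noise. In every other case the output is $0$.

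Here $\overline C=\log 3$. However, an encoder that starts in the bad state and has no feedback is in the good state with probability at most $1/2$ at each time. So $H(Y_i)\le 3/2<\log 3$.

Very little feedback repairs this example. The encoder restarts, sends a long packet, and restarts again only if the decoder reports failure. We show that this is true in general: acknowledgments of vanishing rate give every FSC a capacity that is expressed through $\overline C$ alone and that can be computed.

Directed information is known to give the feedback capacity for several classes of channels [5]–[7], and for compound channels it does so in a max-min form [8]. The closest earlier result is due to Dabora and Goldsmith [9]. For a class of indecomposable channels whose state is a function of the last few inputs and outputs, they use feedback to start the codeword in the best state. Here neither terminal need ever learn the state. Jamming goes back to the arbitrarily varying channel [10]. Zero-rate feedback was used in [11] for individual sequences of memoryless channels, and unknown channels with fading memory were treated in [12].

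Earlier work on computability for general FSCs is negative. Elkouss and Pérez-García [13] showed that the capacity without feedback cannot be approximated, even for rational transition probabilities. The negative results on feedback capacity concern parameters given as computable reals [14], whose zeros cannot be recognized, or exact comparison with a threshold [15]. Neither rules out approximation for rational channels.

Several ideas come from other subjects. Extremal initial states are known to be especially simple in fully observed stochastic games [16]. Tracking the set of possible states is standard in partially observed control; see [17]. Attractors and traps come from concurrent games [18], and guessing and testing a hidden state appears in online learning [19]. Our undecidability proof adapts the construction in [13].

Section II describes the model and Section III states the results. Section IV establishes the properties of code-trees that we need. Section V proves achievability from the best initial state, and Section VI proves the converse. Section VII treats an unknown initial state. Section VIII concerns the number of acknowledgments and Section IX concerns computability. Section X concludes.

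## II. Channel Models and Preliminaries

All alphabets are finite, logarithms are to base 2, and $x^i=(x_1,\dots,x_i)$. A channel is a conditional distribution

$$P(y,z,s'|x,j,s),\qquad s\in\mathcal S,\quad j\in J(s)\ne\emptyset .$$

At time $i$ the encoder chooses $X_i$, and a jammer simultaneously chooses $J_i\in J(S_{i-1})$. Then $(Y_i,Z_i,S_i)$ is drawn from $P(\cdot|X_i,J_i,S_{i-1})$. The decoder receives $Y_i$ and the encoder receives $Z_i$.

If every $J(s)$ is a singleton, there is *no jammer*. The model of [3] has no jammer and $Z_i=f(Y_i)$. The present model also covers noisy or delayed feedback, state information at either end, and finite compound families. A jammer who sees the current input is modeled by actions that are functions of $x$.

We write $d=\log|\mathcal S|$ and $\theta=p_{\min}/|\mathcal X|$, where $p_{\min}$ is the smallest positive entry of $P$.

**Codes.** An $(n,M,b)$ code has length $n$ and $M$ messages. The terminals share a random key that is independent of the message. At $b$ prescribed times the decoder sends the encoder one noiseless bit, called an *acknowledgment*, which depends on the key and the outputs so far. Each input depends on the message, the key, the past feedback and the past acknowledgments.

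The jammer knows the code, the message, the current state, and all past inputs, outputs, feedback, states and acknowledgments. He does not know the key. The error probability is the maximum over messages, initial states and jammers.

Let $C_{\rm ack}$ be the supremum of the rates $R$ for which there are $(n,\lceil2^{nR}\rceil,b_n)$ codes, $n=1,2,\dots$, with $b_n=o(n)$ and vanishing error probability. Define $C_b$ in the same way with $b_n\le b$.

**Code-trees.** A code-tree of depth $n$ assigns an input to each string $z^{i-1}$, $1\le i\le n$. A jamming strategy of length $n$ chooses actions from the observed history and private coins. Started from a state $s$, it induces a channel $W(y^n|t)$ from trees to outputs. Every strategy is a mixture of finitely many deterministic ones, so these channels form a polytope $\mathcal W_n(s)$.

For a distribution $Q$ on trees, let $I(Q,W)$ be the mutual information, and put

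$$
I_n(Q,s)=\min_{W\in\mathcal W_n(s)}I(Q,W),\qquad a_n=\max_s\max_QI_n(Q,s),\qquad \overline C=\lim_{n\to\infty}\frac{a_n}n. \tag{2}
$$

Trees of greater depth are truncated to depth $n$. The limit exists by Lemma 6.

If $Z_i=f(Y_i)$, then the tree $T$ and $Y^{i-1}$ determine $X^i$, and $H(Y_i|Y^{i-1},T)=H(Y_i|Y^{i-1},X^i)$. Hence $I(T;Y^n)=I(X^n\to Y^n)$, and (2) agrees with (1) in the model of [3].

**Traps.** For $K\subseteq\mathcal S$, let $J_K(s)$ be the set of actions in $J(s)$ under which the next state lies in $K$ with probability one for every input. A nonempty set $K$ is a *trap* if $J_K(s)\neq\emptyset$ for all $s\in K$. In particular $\mathcal S$ is a trap.

Restricting the states to $K$ and the actions to $J_K(s)$ gives another channel. Let $\overline C(K)$ be the limit (2) for that channel, and define

$$C^*=\min_{K\text{ a trap}}\overline C(K). \tag{3}$$

## III. Main Results

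- **Theorem 1 (Capacity).** *For every channel, $C_{\rm ack}=C^*$. If $R>C^*$ and $b_n=o(n)$, some initial state and jammer make the average probability of correct decoding decay exponentially. If $Y_i$ is a function of $Z_i$, no acknowledgments are needed.*

- **Theorem 2 (Best initial state).** *Every channel has an initial state from which each rate below $\overline C$ is achievable, without acknowledgments and with exponentially small error probability.*

- **Theorem 3 (Computability).** *There is an algorithm that, given a channel with rational probabilities and a rational $\epsilon>0$, computes $\overline C$ and $C_{\rm ack}$ to within $\epsilon$.*

- **Theorem 4 (Number of acknowledgments).**

  *(a) Without a jammer, every rate below $C^*$ is achievable with any prescribed number $b_n\to\infty$ of acknowledgments, and without a key.*

  *(b) For each fixed $b$, no algorithm computes $C_b$ to within $0.04$ for all rational channels without a jammer. The same holds for $\sup_bC_b$.*

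  *(c) There is a three-state channel with a jammer for which $C^*=\log3$, but $o(\sqrt n)$ acknowledgments achieve no rate above $3/2$.*

Without a jammer, the minimum in (3) can be taken over the closed communicating classes of states. So in the model of [3], every strongly connected channel has $C_{\rm ack}=\overline C$, whatever its ISI and its feedback function.

## IV. Properties of Code-Trees and Directed Information

**Lemma 5 (Restarting).** *Let the encoder follow a random tree $T$. Let $H$ be determined by the history and the jammer's coins up to a time $\tau$. Suppose that $H=h$ fixes $\tau$ and $S_\tau=s$, and that the jammer then uses fresh coins to play a strategy inducing $W\in\mathcal W_k(s)$. Then*

$$I(T;Y_{\tau+1}^{\tau+k}|H=h)\le I(Q_h,W),$$

*where $Q_h$ is the conditional law of the subtree $T'$ rooted at $Z^\tau$.*

*Proof.* Given $H=h$, the variables $T-T'-Y_{\tau+1}^{\tau+k}$ form a Markov chain whose second link is $W$. ∎

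The function $I(Q,W)$ is continuous, concave in $Q$ and convex in $W$. By the minimax theorem, for every $s$ and $n$ some $W\in\mathcal W_n(s)$ satisfies $I(Q,W)\le a_n$ for all $Q$. We call the corresponding strategy a *minimax strategy*.

**Lemma 6.** *We have $a_{n+k}\le a_n+a_k+d$. Consequently $a_n/n$ converges, and $\overline C=\inf_n(a_n+d)/n$.*

*Proof.* The jammer plays a minimax strategy of length $n$, and then one of length $k$ from $S_n$. By Lemma 5,

$$I(T;Y^{n+k})\le I(T;Y^n)+d+I(T;Y_{n+1}^{n+k}|Y^n,S_n)\le a_n+d+a_k .$$

Apply Fekete's lemma to $a_n+d$. ∎

The next lemma, proved in Appendix A, provides one decoding metric that works against all jammers.

**Lemma 7.** *Let $Q$ be a distribution on trees of depth $L$ and let $\emptyset\neq B\subseteq\mathcal S$. There is a real function $g$ on $\operatorname{supp}Q\times\mathcal Y^L$ such that $\sum_tQ(t)2^{g(t,y)}\le1$ for all $y$, and*

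$$\mathbf E_{Q,W}[g]\ge\min_{s'\in B}I_L(Q,s')-d-1\qquad\text{for all }s\in B,\ W\in\mathcal W_L(s).$$

A distribution attaining $a_n$ may be poor at other block lengths. We now find one that is nearly optimal at all lengths simultaneously.

**Lemma 8.** *There are a state $s^*$ and a distribution $Q^*$ on infinite trees such that $I_k(Q^*,s^*)\ge k\overline C-d$ for every $k\ge1$.*

*Proof.* Fix $n$. We first show that

$$\max_s\max_Q\min_{1\le k\le n}\big[I_k(Q,s)-k\overline C\big]\ge-d. \tag{4}$$

Suppose that the left side equals $-d-\eta$ with $\eta>0$. Each $I_k(\cdot,s)$ is concave and continuous. For each $s$ apply the minimax theorem twice, first to a distribution on $k$ and then to the channels. This gives a distribution $\lambda^s$ on $\{1,\dots,n\}$ and channels $W_k^s\in\mathcal W_k(s)$ such that

$$\sum_k\lambda_k^s\big[I(Q,W_k^s)-k\overline C\big]\le-d-\eta\qquad\text{for all }Q. \tag{5}$$

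Take any initial state and any random tree $T$ of depth $N$, extended arbitrarily to depth $N+n$. The jammer plays in cycles. When a cycle begins in state $s$, he draws a fresh length $\kappa\sim\lambda^s$ and plays the strategy inducing $W^s_\kappa$. He stops after the first cycle that brings the total length to at least $N$. There are between $N/n$ and $N$ cycles, and their total length is less than $N+n$.

Let $H_r$ record the lengths, outputs and final states of the first $r$ cycles. Suppose $H_{r-1}=h$ leaves the process unfinished in state $s$. Write $\kappa$ and $\mathbf Y$ for the length and outputs of the next cycle. Then

$$
\begin{aligned}
I(T;H_r|H_{r-1}=h)&\overset{(a)}\le I(T;\mathbf Y|H_{r-1}=h,\kappa)+d\\
&\overset{(b)}\le\sum_k\lambda^s_kI(Q_h,W^s_k)+d\\
&\overset{(c)}\le\overline C\,\mathbf E[\kappa|H_{r-1}=h]-\eta .
\end{aligned}
$$

In (a), the fresh length carries no information about $T$, and the final state carries at most $d$ bits. Step (b) is Lemma 5; the law $Q_h$ does not depend on $\kappa$. Step (c) is (5).

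Summing over the cycles gives $I(T;Y^N)\le(N+n)\overline C-\eta N/n$. The same bound therefore holds for $a_N$, which contradicts $a_N/N\to\overline C$. This proves (4).

Now choose maximizers in (4) for every $n$. Along a subsequence the state is constant and the marginals of every finite depth converge. By continuity, the limit has the required property. ∎

Call a nonempty set $B\subseteq\mathcal S$ *optimal* if some distribution $Q$ on infinite trees, called a *witness*, satisfies

$$I_k(Q,s)\ge k\overline C-o(k)\qquad\text{for all }s\in B.$$

By Lemma 8, $\{s^*\}$ is optimal. Nonempty subsets of optimal sets are optimal. Let $\mathcal G$ be the family of optimal sets.

If the state is known to lie in $B$, then after input $x$ and feedback $z$ it lies in

$$\Phi(B,x,z)=\{s':P(y,z,s'|x,j,s)>0\text{ for some }s\in B,\ j\in J(s),\ y\}.$$

**Lemma 9 (Optimality is inherited).** *Let $Q$ witness $B$, and let $x$ have positive probability as the first input. Let $Q^{x,z}$ be the law of the subtree rooted at $z$, given that the first input is $x$. If $\Phi(B,x,z)$ is nonempty, then $Q^{x,z}$ witnesses it.*

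*Proof.* Let $s'\in\Phi(B,x,z)$, and take $s\in B$ and $j$ as in the definition of $\Phi$. Start from $s$ and let the jammer play $j$. The event $(X_1,Z_1,S_1)=(x,z,s')$ has a probability $p>0$. On this event the jammer continues with a strategy attaining $I_k(Q^{x,z},s')$. Otherwise he plays a minimax strategy of length $k$.

Apply Lemma 5 with $H=(X_1,Y_1,Z_1,S_1)$. Since $H$ depends on the tree only through $X_1$, the subtree has law $Q^{x,z}$ on the chosen event. Hence

$$I_{k+1}(Q,s)\le\log\big(|\mathcal X||\mathcal Y||\mathcal Z||\mathcal S|\big)+p\,I_k(Q^{x,z},s')+(1-p)a_k .$$

The left side is at least $k\overline C-o(k)$. Also $a_k=k\overline C+o(k)$, and $p$ does not depend on $k$. Thus $I_k(Q^{x,z},s')\ge k\overline C-o(k)$. ∎

## V. Proof of Achievability from the Best Initial State

The proof has two parts.

- Lemma 9 gives trees of finite depth that carry almost $\overline C$ bits per use and keep the set of possible states optimal.
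- The encoder concatenates such trees while tracking that set. The decoder does not know the set and averages its metric over all candidates.

### A. Safe code-trees

Let $\mathcal B$ be a nonempty family of nonempty sets of states. For a tree $t$ of depth $L$, let $\Phi(B,t,z^L)$ be the result of iterating $\Phi$ along the branch $z^L$. Call $t$ *safe* for $(B,\mathcal B)$ if, for every $z^L$, this set is contained in a member of $\mathcal B$. Define

$$D_L(\mathcal B)=\frac1L\min_{B\in\mathcal B}\ \max_{Q}\ \min_{s\in B}I_L(Q,s), \tag{6}$$

where $Q$ ranges over distributions on the trees that are safe for $(B,\mathcal B)$. A maximum over the empty set is $-\infty$.

**Lemma 10.** $\liminf_{L\to\infty}D_L(\mathcal G)\ge\overline C$.

*Proof.* Let $Q$ witness $B$, and let $t$ be a tree of depth $L$ with positive probability under $Q$. Apply Lemma 9 repeatedly along a branch $z^L$. Each conditioning event contains $t$, so it has positive probability. It follows that $\Phi(B,t,z^L)$ is empty or optimal. The truncation of $Q$ is therefore admissible in (6). Since there are finitely many $B$ and $s$, the claim follows. ∎

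### B. Random generation of the code and its error bound

Put $c_0=|\mathcal S|+d+1$.

**Lemma 11 (Packet codes).** *Let $0<R<D_L(\mathcal B)-c_0/L$. There is $c>0$ such that for every multiple $n$ of $L$ there is an $(n,\lceil2^{nR}\rceil,0)$ code with the following properties. Its encoder is given a set $B\in\mathcal B$, which the decoder need not know. Its decoder may declare an erasure.*

1. *For every initial state and jammer, a wrong message is output with probability at most $2^{-cn}$.*
2. *If $S_0\in B$, then for every jammer an erasure has probability at most $2\cdot2^{-cn}$.*
3. *The encoder ends with a set $B'\in\mathcal B$. If $S_0\in B$, then $S_n\in B'$ with probability one.*

*Proof.* For each $B\in\mathcal B$, take a maximizer $Q_B$ in (6) and its metric $g_B$ from Lemma 7. Divide time into $n/L$ blocks. The key consists of independent trees $T^B_{m,k}\sim Q_B$, one for each message $m$, block $k$ and set $B$.

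*Encoding.* Let $B_1$ be the given set. In block $k$ the encoder follows $T^{B_k}_{m,k}$. It then lets $B_{k+1}$ be a member of $\mathcal B$ that contains the image of $B_k$ under $\Phi$ along the observed branch. Such a member exists because the tree is safe. This proves property 3.

*Decoding.* Let $\mathbf Y_k$ be the output of block $k$, and give message $m$ the score

$$\Gamma(m)=\sum_k\log\Big(\frac1{|\mathcal B|}\sum_{B\in\mathcal B}2^{g_B(T^B_{m,k},\mathbf Y_k)}\Big).$$

Fix $R'$ with $R<R'<D_L(\mathcal B)-c_0/L$. If exactly one message has score at least $nR'$, the decoder outputs it. Otherwise it declares an erasure.

*Error bound.* The trees of an unsent message $m'$ are independent of $Y^n$. Lemma 7 therefore gives $\mathbf E\,2^{\Gamma(m')}\le1$. By Markov's inequality, some unsent message reaches the threshold with probability at most $2^{-n(R'-R)}$. This proves property 1.

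Now let $S_0\in B_1$, so that block $k$ starts in $B_k$ for every $k$. For the sent message, the $k$th term of $\Gamma$ is at least $g_{B_k}(T^{B_k}_{m,k},\mathbf Y_k)-|\mathcal S|$. Given the past, this tree has law $Q_{B_k}$, and the jammer learns about it only through the inputs. By Lemma 7, the conditional mean of this lower bound is at least $LD_L(\mathcal B)-c_0>LR'$.

The lower bounds take finitely many values. Azuma's inequality therefore shows that the sent message misses the threshold with exponentially small probability. Together with the bound for unsent messages, this proves property 2. ∎

*Proof of Theorem 2.* Use Lemmas 10 and 11 with $\mathcal B=\mathcal G$, $B=\{s^*\}$ and $L$ large. Fewer than $L$ final channel uses are left idle. ∎

## VI. Upper Bound on the Capacity

**Theorem 12.** *For each $R>\overline C$ there are $c>0$ and a jammer with the following property. For all large $n$ and every initial state, every $(n,\lceil2^{nR}\rceil,b)$ code decodes a uniform message correctly with probability at most $2^{b-cn}$.*

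*Proof.* First let $b=0$. Choose $L$ and $R'$ with $(a_L+d)/L<R'<R$, and pad the code to a whole number of blocks of length $L$. In a block that starts in state $s$, the jammer plays a minimax strategy, with channel $W_s$.

The channel $W_s$ has capacity at most $a_L$. Its optimal output distribution $r_s$ therefore satisfies $D(W_s(\cdot|t)\|r_s)\le a_L$ for all $t$ [2, Theorem 4.5.1]. Let $r$ be the average of the $r_s$. Then

$$D(W_s(\cdot|t)\|r)\le a_L+d\qquad\text{for all }s,t. \tag{7}$$

The tree $T_k$ followed in block $k$ is determined by the message, the key and the earlier feedback. Write the law of the block's output, feedback and final state as $W_s(\mathbf y|t)V_s(\mathbf z,s'|t,\mathbf y)$. Define an auxiliary experiment by replacing $W_s(\mathbf y|t)$ with $r(\mathbf y)$ in every block. There the output is independent of the message and key, so decoding succeeds with probability at most $2^{-nR}$.

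The log-likelihood ratio of the two experiments is

$$\Lambda=\sum_k\log\frac{W_{S_{(k-1)L}}(\mathbf Y_k|T_k)}{r(\mathbf Y_k)} .$$

In the true experiment its terms are bounded, and by (7) their conditional means are at most $a_L+d$. Hence

$$\Pr(\text{correct})\le\Pr(\Lambda>nR')+2^{nR'}2^{-nR},$$

and Azuma's inequality makes the right side exponentially small.

For $b>0$, fix $\alpha\in\{0,1\}^b$ and consider the code whose encoder always acts as if the acknowledgments were $\alpha$. The jammer above ignores acknowledgments. So the probability that the original code succeeds with acknowledgments $\alpha$ is at most the success probability of this modified code. Summing over $\alpha$ completes the proof. ∎

The jammer can hold the channel in any trap in which it starts. Applying Theorem 12 to a minimizing trap in (3) proves the converse part of Theorem 1.

## VII. Channels with an Unknown Initial State

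We prove $C_{\rm ack}\ge C^*$ by induction on $|\mathcal S|$. Random inputs may lead to an optimal state, and the jammer can prevent this only by staying in a smaller trap. The terminals mostly use a code designed for that trap, and occasionally make a secret attempt to reach an optimal state. A jammer who keeps spoiling the first code eventually lets an attempt succeed.

### A. The smaller trap

Let $G$ be the union of the optimal sets. By Lemma 9, each state in $G$ has an input that keeps the next state in $G$ under every action of the jammer. Put $A_0=G$ and

$$A_{i+1}=A_i\cup\{s:\text{for every }j\in J(s)\text{ some input leads into }A_i\text{ with positive probability}\}.$$

The sequence has stabilized at $A=A_{|\mathcal S|}$. Whatever the jammer does, a uniform input moves the state from $A_{i+1}$ into $A_i$, and from $G$ into $G$, with probability at least $\theta$. So under independent uniform inputs,

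$$\Pr(S_k\in G)\ge\theta^k\qquad\text{if }S_0\in A\text{ and }k\ge|\mathcal S|. \tag{8}$$

Let $K=\mathcal S\setminus A$. If $K$ is nonempty, it is a trap with fewer than $|\mathcal S|$ states. Every trap of the channel restricted to $K$ is a trap of the original channel, with the same restricted actions. By induction, the restricted channel has $C_{\rm ack}\ge C^*$. When $|\mathcal S|=1$ the set $K$ is empty, so the argument below also covers the base case.

### B. Coding scheme

Fix $0<R<C^*$ and $0<\epsilon<1/4$. Since $R<\overline C$, we can choose a length $n_0\ge\max(|\mathcal S|,1/\epsilon)$ and two codes of that length, each with $M_0=\lceil2^{n_0R}\rceil$ messages:

- the *packet code* of Lemma 11 for $\mathcal G$, with both error bounds at most $\epsilon$;
- a *trap code* for the channel restricted to $K$, with $b_0\le\epsilon n_0$ acknowledgments and error probability at most $\epsilon$. If $K$ is empty, take any code with $b_0=0$.

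The transmission consists of $N$ packets of length $n_0$. Packet $k$ carries the $k$th symbol of an outer codeword over an alphabet of size $M_0$. A Hamming ball of radius $2e$ has at most $2^NM_0^{2e}$ points. The greedy construction therefore gives

$$\text{an outer code with at least }2^{-N}M_0^{N-2e}\text{ words that corrects }e\text{ errors.} \tag{9}$$

Every packet uses a fresh part of the key and has $b_0+1$ acknowledgment slots, the last at its end. Unused slots carry zeros.

Packets are grouped into rounds. At the start of each round the terminals read a fresh coin from the key. With probability $1-\epsilon$ the round is *normal* and consists of one packet sent with the trap code. With probability $\epsilon$ it is a *trial*, which runs as follows.

1. For two packets the encoder sends independent uniform inputs. The decoder fills the first $b_0$ slots of each with fair bits.
2. The encoder guesses a uniform state $\hat s\in G$ and sets $B=\{\hat s\}$.
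3. The following packets use the packet code, with $B$ updated as in Lemma 11. After each one the decoder reports whether it was erased.
4. Let $F_k$ be the number of erasures in the first $k$ of these packets. The trial ends as soon as $F_k\ge1+2\epsilon k$.

Both terminals know at all times which part of the scheme is running.

### C. Error bound

Fix the message, the initial state and the jammer, including his coins. Continue the scheme indefinitely with arbitrary data. Call a trial *locked* if its guess $\hat s$ is the true state.

*There are few locked trials.* In a locked trial the state lies in the encoder's set at the start of every packet of step 3. Each such packet is thus erased with conditional probability at most $\epsilon$. Since $1+\epsilon\le2^{2\epsilon}$, the sequence $2^{F_k-2\epsilon k}$ is a nonnegative supermartingale starting at 1. It reaches 2 with probability at most $1/2$. Every locked trial therefore lasts forever with conditional probability at least $1/2$, and

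$$\mathbf E[\text{number of locked trials}]\le2. \tag{10}$$

*There are few deviations.* Say that a packet *deviates* if it starts in $A$, or if it starts in $K$ and the jammer at some step uses an action outside $J_K$. Let $q_r$ be the probability that round $r$ deviates, given its past and given that it is normal. Put $q_r=0$ if round $r$ never starts.

We claim that, given its past, round $r$ is a locked trial with probability at least $\epsilon\delta q_r$, where

$$\delta=|\mathcal X|^{-n_0}\,2^{-b_0}\,\theta^{2n_0}/|\mathcal S| .$$

If the round starts in $A$, this follows from (8). Suppose it starts in $K$. The jammer does not see the coin, so he follows the same rule in both kinds of round. Consider the histories within the first packet at which this rule first selects an action outside $J_K$. They are disjoint, and in a normal round their total probability is $q_r$.

In a normal round, such a history has probability at most the product of its channel transition probabilities. In a trial, it has probability at least $|\mathcal X|^{-n_0}2^{-b_0}$ times that product. Suppose the action occurs at step $i\le n_0$. A uniform input then leads into $A$ with probability at least $\theta$. By (8), the state is in $G$ at step $2n_0$ with further probability at least $\theta^{2n_0-i}$. The guess is then correct with probability at least $1/|\mathcal S|$. This proves the claim.

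Combining the claim with (10) gives

$$\sum_r\mathbf E\,q_r\le\frac2{\epsilon\delta}. \tag{11}$$

*Few packets are lost.* Call a packet *lost* if its symbol is not decoded correctly. A normal packet is lost with conditional probability at most $\epsilon+q_r$. This is trivial if it starts in $A$. If it starts in $K$, compare the jammer with one who copies him until the first deviation and stays within $J_K$ from then on. The trap code fails against the second jammer with probability at most $\epsilon$, and the two experiments agree unless there is a deviation.

A trial loses its first two packets, and it satisfies $F_k\le2+2\epsilon k$ at all times. Each use of the packet code outputs a wrong symbol with probability at most $\epsilon$, whether or not the trial is locked. The expected number of trials that start within $N$ packets is at most $\epsilon N$. So the expected number of lost packets among the first $N$ is at most

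$$\Big(\epsilon N+\frac2{\epsilon\delta}\Big)+4\epsilon N+2\epsilon N+\epsilon N\le9\epsilon N$$

for large $N$, because $\delta$ does not depend on $N$.

Take $e=\lfloor\sqrt\epsilon N\rfloor$ in (9) and $N=\lfloor n/n_0\rfloor$. By Markov's inequality, for all large $n$ the error probability is at most $9\sqrt\epsilon$. The rate is at least $(1-2\sqrt\epsilon)R-2\epsilon$, and there are at most $2\epsilon n$ acknowledgments. Letting $\epsilon\to0$ slowly with $n$, and then $R\to C^*$, gives $C_{\rm ack}\ge C^*$.

If $Y_i$ is a function of $Z_i$, the encoder can compute the acknowledgments itself. This completes the proof of Theorem 1. ∎

## VIII. The Number of Acknowledgments

*Proof of Theorem 4(a).* Assume there is no jammer, and let $0<R<C^*$. Restrict the channel to each inclusion-minimal trap, and let $\mathcal B$ consist of the optimal sets of all these restricted channels. By Lemma 10, $\liminf_LD_L(\mathcal B)\ge C^*$.

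Let $G$ be the union of the sets in $\mathcal B$. The states reachable from a given state form a trap, which contains a minimal trap. So $G$ is reachable from every state in fewer than $|\mathcal S|$ steps. By Lemma 9, each state in $G$ has an input that keeps the channel in $G$. Thus $|\mathcal S|$ uniform inputs end in $G$ with probability at least $\theta^{|\mathcal S|}$.

Fix integers $u$ and $N>4u$. Use $N$ packets whose common length tends to infinity, and make every round a trial of the following simpler kind. The encoder sends one packet of uniform inputs, guesses a state in $G$, and uses the packet code for $\mathcal B$ until the first erasure. This takes at most $N$ acknowledgments. Each trial is locked with conditional probability at least $\delta_0=\theta^{|\mathcal S|}/|\mathcal S|$, regardless of the packet length.

With probability $1-o(1)$, the packet code never outputs a wrong symbol and never erases during a locked trial. On that event a locked trial does not end, and each trial loses at most two packets. The first $u$ trials are all unlocked with probability at most $(1-\delta_0)^u$. Taking $e=2u$ in (9), we obtain

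$$\text{rate}\ge(1-4u/N)R-o(1),\qquad\text{error probability}\le(1-\delta_0)^u+o(1). \tag{12}$$

Put $u=\lfloor\sqrt N\rfloor$ and let $N\le b_n$ grow sufficiently slowly.

To remove the key, fix a value of it for which the average error probability, summed over the finitely many initial states, is at most its expectation. Then discard the worse half of the messages. ∎

Parts (b) and (c) are proved in Appendices B and C.

## IX. Computability

*Proof of Theorem 3.* For every $L$,

$$\max_{\mathcal B}D_L(\mathcal B)-\frac{c_0}L\ \overset{(a)}\le\ \overline C\ \overset{(b)}\le\ \frac{a_L+d}L. \tag{13}$$

For (a), Lemma 11 achieves every positive rate below the left side from some initial state, and Theorem 12 excludes rates above $\overline C$. Inequality (b) is Lemma 6. By Lemmas 6 and 10, both sides converge to $\overline C$.

The safe trees are determined by the zero pattern of $P$, and there are finitely many families $\mathcal B$. Each side of (13) is thus obtained by finitely many maximizations and minimizations of mutual information over explicit rational polytopes. Mutual information has a computable modulus of continuity, so both sides can be computed to any accuracy.

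The algorithm increases $L$ until the two sides are certified to differ by less than $\epsilon$. The traps are also determined by the zero pattern. Running the algorithm on each trap gives $C^*$, which equals $C_{\rm ack}$. ∎

## X. Conclusion and Future Work

With acknowledgments of vanishing rate, the capacity of every finite-state channel is the least upper capacity of its traps. This holds for any feedback and against a jammer who sees the state. Without a jammer the threshold is sharp: the capacity is uncomputable with a bounded number of acknowledgment bits, and computable with any unbounded sublinear number.

Three questions remain open. First, we have no explicit bound on the running time, because Lemma 9 gives no rate of convergence. Second, the number of acknowledgments needed against a jammer is known only to lie, in the worst case, between order $\sqrt n$ and $o(n)$. Third, Lemmas 8 and 9 and the converse use the jammer's knowledge of the state. Against a jammer who does not see the state, we have shown only that $C^*$ is achievable.

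## Appendix A: Proof of Lemma 7

Put $v=\min_{s\in B}I_L(Q,s)$, and let $\mathcal W$ be the convex hull of the sets $\mathcal W_L(s)$, $s\in B$. Each $W\in\mathcal W$ is a mixture indexed by a state that is independent of the tree. Revealing that state adds at most $d$ bits, so $I(Q,W)\ge v-d$.

Let $\mathcal M$ be the set of functions $g\ge-1$ on $\operatorname{supp}Q\times\mathcal Y^L$ with $\sum_tQ(t)2^{g(t,y)}\le1$ for all $y$. This set is compact and convex.

Given $W\in\mathcal W$, put $\rho(t,y)=W(y|t)/\sum_{t'}Q(t')W(y|t')$, with $\rho=1$ where the denominator vanishes. The function $g=\log\frac{1+\rho}2$ belongs to $\mathcal M$ and satisfies $\mathbf E_{Q,W}[g]\ge I(Q,W)-1$. The expectation is bilinear in $(g,W)$, so the minimax theorem gives

$$\max_{g\in\mathcal M}\min_{W\in\mathcal W}\mathbf E_{Q,W}[g]=\min_{W\in\mathcal W}\max_{g\in\mathcal M}\mathbf E_{Q,W}[g]\ge v-d-1.\qquad\blacksquare$$

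## Appendix B: Proof of Theorem 4(b)

For a probabilistic finite automaton, let $p(w)$ be the probability that it accepts the word $w$. We use the following result [13, Lemma 1], which builds on [20].

> Given a rational automaton for which $\sup_wp(w)$ is promised to be either $1$ or at most $1/2$, it is undecidable which case holds.

Given such an automaton, build a channel with no jammer and constant $Z$. Its states are those of the automaton, called *running* states, together with *good* and *bad*. Its inputs are $0,1,2$, the letters of the automaton, *start* and *stop*. The state evolves as follows.

- *Start* draws a state from the automaton's initial distribution.
- A letter moves a running state as the automaton prescribes.
- *Stop* moves a running state to *good* if it is accepting, and to *bad* otherwise.
- In all other cases the state is unchanged.

The output equals the input if the state is good and the input is $0$, $1$ or $2$. Otherwise the output is $0$.

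Suppose $\sup_wp(w)=1$. Send frames consisting of *start*, $w$, *stop* and $\ell$ data symbols. They form a memoryless channel that does not depend on the initial state and has capacity at least $p(w)\ell\log3-1$ per frame. Hence $C_b=\log3$ for every $b$.

Suppose instead that $p(w)\le1/2$ for all $w$, and start in the bad state. Call a stop *effective* if it is sent in a running state. Whether a stop is effective depends only on the inputs. Running states always output $0$. We may therefore omit the automaton's internal moves and toss a fresh coin at each effective stop, with success probability $p(w)$ for the word $w$ read since the last start.

The acknowledgments cut time into at most $b+1$ intervals. Given the message, the key and the history before an interval, all inputs in that interval are fixed. Modify the experiment by forcing the last effective stop of each interval to fail. This multiplies the probability of any trajectory by at most $2^{b+1}$. So if the original error probability vanishes, the modified one does too.

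In the modified experiment the state is never good at the end of an interval. Inside an interval, it is good only if the latest effective stop belongs to that interval and succeeded. Therefore $\Pr(Y_i\ne0)\le1/2$, which gives $H(Y_i)\le3/2$. Fano's inequality yields $C_b\le3/2$ for every $b$.

Since $\log3-3/2>0.08$, an approximation of $C_b$ or $\sup_bC_b$ to within $0.04$ would decide which case holds. ∎

## Appendix C: Proof of Theorem 4(c)

Add to the example of Section I an absorbing state *perfect*, whose outputs are those of the good state. In the good state, give the jammer one extra action, a *kick*. A kick leads to the perfect state if the current input is $r$, and to the bad state otherwise.

Every trap either contains the perfect state or is the original two-state channel without kicks. So $C^*=\log3$.

Consider a code with $b=o(\sqrt n)$ acknowledgments. Start in the bad state and put $w=\lceil\sqrt n\rceil$. After each acknowledgment the jammer draws $\tau$ uniformly from $\{1,\dots,w\}$. He kicks at the $\tau$th following step, provided that the state is good and that there has been neither a restart nor another acknowledgment in between.

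The inputs up to the next acknowledgment do not depend on $\tau$. The kick therefore coincides with the first restart with probability at most $1/w$. So the perfect state is reached with probability at most $b/w=o(1)$.

Exclude the $w$ steps after each acknowledgment, which amount to at most $bw=o(n)$ steps. At any other step the state can be good only if the latest restart succeeded and no acknowledgment has been sent since. This has probability at most $1/2$. At those steps $\Pr(Y_i\neq0)\le1/2+o(1)$, uniformly in $i$. Hence $H(Y^n)\le\frac32n+o(n)$, and Fano's inequality completes the proof. ∎
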